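\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\renewcommand{\P}{{\mathbf P}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\Le}{{\mathcal L}}
\newcommand{\Mx}{{\mathcal M}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\lra}{\longrightarrow}

\begin{document}
\title[Level subschemes in the Pl\"ucker embedding]{Projective normality and the Cohen--Macaulay property for all level subschemes in codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

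\begin{abstract}
Bounding the Hilbert function of an artin level quotient of $k[x_1,x_2]$ by a sequence $h$ defines a closed subscheme $\Le(h)$ of a Grassmannian. We prove that it is reduced and projectively normal, for every $h$ and in every characteristic. We determine exactly when it is arithmetically Cohen--Macaulay; this is always the case if $h$ is itself a level Hilbert function. For a single rank condition we also find the depth.
\end{abstract}
\maketitle

Artin level quotients of $k[x_1,x_2]$ of a given type and socle degree are the points of a Grassmannian. Those whose Hilbert function is at most $r$ in degree $i$ form a determinantal subscheme $\Le(i,r)$. Chipalkatti and Geramita \cite{CG} proved that $\Le(i,r)$ is projectively normal under two restrictive hypotheses, in characteristic zero. They asked for which sequences $h$ the intersection $\Le(h)=\bigcap_i\Le(i,h_i)$ is projectively normal, or arithmetically Cohen--Macaulay. Here we remove all the hypotheses from their projective normality theorem, and answer both parts of their question.

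\section{Notation and Preliminaries}
The field $k$ is algebraically closed, of any characteristic. Let $R=k[x_1,x_2]$, and let $S$ be the dual divided power algebra, on which $R$ acts by contraction. Fix $1\le t\le d$. Taking annihilators identifies the Grassmannian $G=G(t,S_d)$ with the set of artin level algebras $A=R/I$ of type $t$ and socle degree $d$.

We always use the Pl\"ucker embedding $G\subseteq\P(\wedge^tS_d)$, and write $\Gamma_Y$ for the homogeneous coordinate ring of a closed subscheme $Y\subseteq G$. As in \cite{CG}, $Y$ is \emph{projectively normal} if $(\Gamma_Y)_m\to H^0(\O_Y(m))$ is onto for all $m\ge0$. It is \emph{arithmetically Cohen--Macaulay} (ACM) if $\Gamma_Y$ is Cohen--Macaulay.

\subsection{Level subschemes}\label{level}
Let $\mathcal B$ be the tautological subbundle on $G$. For $1\le i\le d-1$, the scheme $\Le(i,r)$ is defined by the $(r+1)$-minors of the contraction map
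\[ \varphi_i:R_{d-i}\otimes\mathcal B\lra S_i\otimes\O_G, \]
whose rank at $A$ is $\dim A_i$. By a \emph{sequence} we mean nonnegative integers $h=(h_0,\dots,h_d)$ with $h_0=1$ and $h_d=t$; we put $h_{-1}=h_{d+1}=0$. Let $\Le(h)$ be the scheme-theoretic intersection of the $\Le(i,h_i)$, and $\Le^\circ(h)$ the open subscheme where the Hilbert function equals $h$. Each $\Le(i,r)$ is of the form $\Le(h)$. Sequences are compared termwise, and $\wedge$ denotes the termwise minimum. Put
\[ \eps_j(h)=2h_j-h_{j-1}-h_{j+1}\quad(0\le j\le d),\qquad
D(h)=\sum_{j=0}^d\eps_j(h)\,h_{j+1}. \]

We take the following facts from \cite[\S3.1]{CG}; they hold in every characteristic \cite[Remark 4.11]{CG}. The scheme $\Le^\circ(h)$ is nonempty iff all $\eps_j(h)\ge0$, and then $h$ is called \emph{level}. In this case $\Le^\circ(h)$ is smooth of dimension $D(h)$, and the ideal $I$ of any of its points has $\eps_j(h)$ minimal generators of degree $j+1$.

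The minimum of two level sequences is level, and the least level sequence is $\min(j+1,t)$. Hence all nonempty $\Le(h)$ contain the corresponding stratum, which has dimension $t>0$.

\subsection{Earlier work}
Consider the conditions
\begin{enumerate}
\item[(C1)] each component of $\Le(i,r)$ has the expected codimension $(i+1-r)(t(d-i+1)-r)$;
\item[(C2)] $r-(d-i)(i-r)\ge t$.
\end{enumerate}
By \cite[Theorem 4.4]{CG}, in characteristic zero these two together imply that $\Le(i,r)$ is projectively normal. They imply that it is ACM if moreover $t=1$ or C2 is strict. The proof uses the Lascoux resolution.

Subsequent progress concerns the components and the local structure. Iarrobino \cite{Ia} described the closures of the strata $\Le^\circ(h)$ and desingularised them. Through the Hilbert--Burch resolution, these closures are splitting loci for a family of vector bundles on $\P^1$. E.~Larson, H.~Larson and Vogt \cite{LLV} proved that universal splitting loci are normal and Cohen--Macaulay, and Lin \cite{Lin} that the `tame' ones have rational singularities in characteristic zero. Thus the \emph{local} assertions below about $\Le(h)$ for \emph{level} $h$ should be credited to \cite{LLV}, although we prove them directly. Likewise, the components of $\Le(i,r)$ correspond to the maximal splitting types found in \cite{CJ,La}. These works do not treat the Pl\"ucker coordinate ring.

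\subsection{Summary of results}
Let $h$ be any sequence such that $\Le(h)\ne\emptyset$.
\begin{itemize}
\item $\Le(h)$ is reduced and projectively normal. If $h$ is level, its homogeneous coordinate ring is a normal Cohen--Macaulay domain (Theorem \ref{pn}).
\item $\Le(h)$ is ACM iff it is equidimensional and connected in codimension one. This is equivalent to an explicit condition on second differences (Theorem \ref{acm}).
\item A proper nonempty $\Le(i,r)$ is ACM iff it is irreducible or satisfies C1. We give a numerical form of this criterion, and the depth in all cases (Theorem \ref{single}).
\end{itemize}

Section 2 is preparatory and deals with the minors of $\varphi_i$ on an affine space. In section 3 we obtain a basis of $\Gamma_{\Le(h)}$ indexed by tableaux, and degenerate this ring to the Stanley--Reisner ring of a contractible complex. Sections 4 and 5 contain the classification.

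\section{Minors of block Hankel matrices}
We need a Gr\"obner basis statement of a familiar kind; compare \cite{Co,Nam} for Hankel and extended Hankel matrices, and \cite{Kn,EH} for Kazhdan--Lusztig varieties. We include a proof of the exact form required. The induction is a geometric vertex decomposition in the sense of \cite{KMY}, and the use of cores for splitting loci appears in \cite{LLV}.

Put $N=t+1$. For $M\ge0$, give $P_M=k[w_1,\dots,w_M]$ the lexicographic order with $w_M>\dots>w_1$. Let $H(u,v)$ be the $u\times v$ matrix with entry $w_{a+t(b-1)}$ in position $(a,b)$; we allow $uv=0$. A \emph{diagonal} is a list of positions increasing strictly in both coordinates. The subscripts of its entries increase by at least $N$ at each step. The leading monomial of a minor is the product along its main diagonal.

For $\kappa\in\Z$, let $H_\kappa$ be the largest $H(u,v)$ with $u-v=\kappa$ involving only $w_1,\dots,w_M$, and let $v^M_\kappa$ be its number of columns. Then $H_{\kappa+1}$ arises from $H_\kappa$ by adding a row or deleting a column. For a point $w\in k^M$ and a set of variables $F$, define
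\[ \nu_\kappa(w)=v^M_\kappa-\rank H_\kappa(w),\qquad
\nu_\kappa(F)=v^M_\kappa-c_F(H_\kappa), \]
where $c_F(H)$ is the greatest length of a diagonal of $H$ with entries in $F$. Both are \emph{profiles}, by which we mean functions $\nu:\Z\to\Z$ such that
\[ \sigma_\kappa:=\nu_\kappa-\nu_{\kappa+1}\in\{0,1\},\qquad
\nu_\kappa=\max(0,-\kappa)\ \text{ for }|\kappa|\gg0. \]
Every profile is at least $\max(0,-\kappa)$. A profile is a \emph{core} if $\sigma_\kappa\ge\sigma_{\kappa+N}$ for all $\kappa$.

Let $M\ge1$. Define profiles $\nu^-\le\nu\le\nu^+$ by altering $\nu$ only at the integers $\kappa\equiv M-1\pmod N$, where we set
\[ \nu^+_\kappa=\min(\nu_{\kappa-1},\nu_{\kappa+1}+1),\qquad
\nu^-_\kappa=\max(\nu_{\kappa-1}-1,\nu_{\kappa+1}). \]
These operations are monotone and depend only on the unaltered values. Hence
\begin{equation}\label{adj}
\mu^+\ge\nu\iff\mu\ge\nu^-.
\end{equation}
Call $\kappa\equiv M-1$ a \emph{turn} of $\nu$ if $\sigma_{\kappa-1}\ne\sigma_\kappa$. The turns are the places where $\nu^+$ and $\nu^-$ differ. If $\nu$ is a core, then the two lists $(\sigma_{\kappa-1})$ and $(\sigma_\kappa)$, for $\kappa\equiv M-1$, are nonincreasing, so one dominates the other. Therefore $\nu$ is one of $\nu^+,\nu^-$, and the other is obtained by exchanging the lists. In particular both are cores.

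\begin{Lemma}\label{step}
The profiles $\nu(F)$ and $\nu(w)$ are cores. They are related to the profiles for $M-1$ variables as follows.
\begin{enumerate}
\item[(a)] Let $F'=F\setminus\{w_M\}$. Then $\nu(F)=\nu(F')$ if $w_M\in F$, and $\nu(F)=\nu(F')^+$ otherwise. In particular $v^M=(v^{M-1})^+$.
\item[(b)] Let $w'\in k^{M-1}$ and $\mu=\nu(w')$. If $\mu=\mu^+$, then $\nu(w',c)=\mu^-$ for all $c\in k$. Otherwise $\nu(w',c)$ is $\mu^+$ for exactly one $c$, and $\mu^-$ for the others.
\end{enumerate}
\end{Lemma}
\begin{proof}
For $M=0$ the only such profile is the core $\max(0,-\kappa)$. By induction it suffices to prove (a) and (b), knowing that $\mu$ is a core.

The matrix $H_\kappa$ changes in passing from $M-1$ to $M$ only if it acquires the entry $w_M$, and this forces $\kappa\equiv M-1$. Conversely, let $\kappa\equiv M-1$. If one of $H_{\kappa-1},H_\kappa,H_{\kappa+1}$ has an entry, then $H_\kappa$ contains $w_M$. If none has, then $\kappa\ne0$, and $\kappa$ is not a turn of any profile $\le v^M$. So we need only consider those $\kappa$ for which
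\begin{equation}\label{border}
H_\kappa=\begin{pmatrix}A&x\\y&w_M\end{pmatrix},\qquad
H_{\kappa-1}=\begin{pmatrix}A&x\end{pmatrix},\qquad
H_{\kappa+1}=\begin{pmatrix}A\\y\end{pmatrix}.
\end{equation}
Here $A$ is the matrix $H_\kappa$ for $M-1$ variables. Now $c_F(H_\kappa)$ equals $c_F(A)+1$ if $w_M\in F$, and the larger of $c_F(H_{\kappa\pm1})$ otherwise. This proves (a).

For (b), the value at a non-turn is forced by its neighbours. At a turn, $H_{\kappa-1}$ and $H_{\kappa+1}$ have the same rank. If $\mu=\mu^+$ this rank is $\rank A+1$, and then $\rank H_\kappa=\rank A+2$ for all $c$. If $\mu=\mu^-$ it is $\rank A$. Then $\rank H_\kappa=\rank A+1$, except for one value $c=c_\kappa$ at which the rank is $\rank A$. This is the value for which the last column of $H_\kappa$ depends on the earlier ones.

It remains to see that $c_\kappa$ is the same for all turns. Two turns have matrices $H(u,v)$ and $H(u+st,v-s)$ with $s>0$. The last $u$ rows of the second are the last $v-s$ columns of the first. So if the last column of the second depends on the earlier ones, the same holds in the first.
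\end{proof}

For a core $\nu\le v^M$, let $J_\nu\subseteq P_M$ be generated by the minors of size $v^M_\kappa-\nu_\kappa+1$ of $H_\kappa$, for all $\kappa$. Its zero set is $\{w:\nu(w)\ge\nu\}$, and $U_\nu=\{w:\nu(w)=\nu\}$ is open in it. Let $\Delta_\nu$ be the simplicial complex $\{F:\nu(F)\ge\nu\}$. We write $I_\Delta$ for the Stanley--Reisner ideal of $\Delta$.

\begin{Proposition}\label{cores}
The ideal $J_\nu$ is prime, $U_\nu$ is nonempty, $\ini J_\nu=I_{\Delta_\nu}$, and $\Delta_\nu$ is Cohen--Macaulay.
\end{Proposition}
\begin{proof}
Clearly $I_{\Delta_\nu}\subseteq\ini J_\nu$. For the first three assertions it is enough to find an irreducible nonempty $U\subseteq U_\nu$ whose ideal satisfies $\ini I(U)\subseteq I_{\Delta_\nu}$. Indeed $J_\nu\subseteq I(U)$, and the two ideals then have the same initial ideal.

We use induction on $M$, the case $M=0$ being trivial. Primes denote objects in $M-1$ variables. By Lemma \ref{step}(a) and \eqref{adj}, we have $\nu^-\le v^{M-1}$, the deletion of $w_M$ from $\Delta_\nu$ is $\Delta'_{\nu^-}$, and its link is $\Delta'_\nu$. (The link has no faces if $\nu\not\le v^{M-1}$.) Below, $q=\sum_{j\le e}q_jw_M^j$ is an element of $I(U)$ with $q_j\in P_{M-1}$ and $q_e\ne0$, so that $\ini q=w_M^e\ini q_e$.

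Suppose $\nu=\nu^-$. Then $\Delta_\nu$ is a cone over $\Delta'_\nu$, so it is Cohen--Macaulay. By Lemma \ref{step}(b), the set $U=U_\nu\cap(U'_\nu\times k)$ is nonempty and open in $U'_\nu\times k$. Hence $q_e\in J'_\nu$, and $\ini q\in I_{\Delta_\nu}$.

Otherwise $\nu=\nu^+\ne\nu^-$. Choose a turn $\kappa$, use the notation \eqref{border}, and put $\rho=v^M_\kappa-\nu_\kappa$. On $U'_{\nu^-}$ the matrix $A$ has rank $\rho$. So the special value $c$ of Lemma \ref{step}(b) is a regular function there, found locally by bordering an invertible $\rho$-minor of $A$. Let $U$ be its graph.

If $e=0$, then $q\in J'_{\nu^-}$, and the support of $\ini q$ is not in the deletion. Let $e>0$. We may assume $\nu\le v^{M-1}$, and must show that $q_e$ vanishes at each $w'\in U'_\nu$. At $(w',0)$ we have $\rank A=\rho-1$ and $\rank H_\kappa=\rho+1$. Choose a $(\rho+1)$-minor $f_1w_M+f_0$ of $H_\kappa$ with $f_0(w')\ne0$. Since $f_1$ is zero or a $\rho$-minor of $A$, we have $f_1(w')=0$. The chosen minor vanishes on $U$, so
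\[ \sum_jq_j\,(-f_0)^jf_1^{\,e-j} \]
vanishes on $U'_{\nu^-}$. By induction $w'$ lies in the closure of this set. Evaluating at $w'$ gives $q_e(w')=0$.

Finally, $\Delta_\nu$ is pure, being the initial complex of a prime ideal \cite{KS}. Since $U\simeq U'_{\nu^-}$, it has the same dimension as the deletion. So either it equals the deletion, or it is the union of the deletion and the cone over the link. In the latter case these are Cohen--Macaulay complexes of equal dimension, meeting in a Cohen--Macaulay complex of dimension one less. Their union is therefore Cohen--Macaulay.
\end{proof}

From now on $M=t(d+1)$ and $P=P_M$. Put
\[ z_{j,c}=w_{j+tc}\quad(1\le j\le t,\ 0\le c\le d), \]
and regard the rows of $Z=(z_{j,c})$ as the coefficients of $t$ elements of $S_d$. The transposed matrix of $\varphi_i$ is then
\[ C_i=H(t(d-i+1),i+1)=H_{\kappa_i},\qquad\kappa_i=t(d-i+1)-i-1. \]
It has the entry $z_{j,e+b-1}$ in position $(et+j,b)$. Let $J_h$ be generated by the $(h_i+1)$-minors of all the $C_i$, and put
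\[ \Delta_h=\{F:c_F(C_i)\le h_i\text{ for }0\le i\le d\}. \]
The conditions for $i=0,d$ are vacuous.

\begin{Corollary}\label{affine}
For any sequence $h$, the ideal $J_h$ is radical with initial ideal $I_{\Delta_h}$, and $\Le(h)$ is reduced. If $h$ is level, then $\Le(h)$ is integral and Cohen--Macaulay of dimension $D(h)$.
\end{Corollary}
\begin{proof}
Let $F\in\Delta_h$. The prime $J_{\nu(F)}$ contains $J_h$, and its initial ideal contains no monomial with support $F$. Hence $\ini\sqrt{J_h}\subseteq I_{\Delta_h}\subseteq\ini J_h$, which proves the assertions about $J_h$.

Let $h$ be level, and $n_i=i+1-h_i$. For $-1\le i\le d$, the differences $n_{i+1}-n_i$ increase weakly from $0$ to $N$. So the formula
\[ \nu_{\kappa_{i+1}+s}=\max(n_{i+1}-s,\,n_i)\qquad(0\le s\le N), \]
extended by $\max(0,-\kappa)$, defines a core. It is the least profile with $\nu_{\kappa_i}\ge n_i$ for all $i$. Thus $\nu\le v^M$, and $J_\nu,J_h$ have the same zeros. They are therefore equal, and $P/J_h$ is a Cohen--Macaulay domain.

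The matrices $Z$ of rank $t$ form a Zariski locally trivial $GL_t$-bundle over $G$, in which $J_h$ defines the preimage of $\Le(h)$. The assertions about $\Le(h)$ follow.
\end{proof}

In particular, the components of $\Le(h)$ are the $\Le(g)$ for the maximal level sequences $g\le h$, and $\Le(h)$ is connected. Reducedness also settles the scheme-theoretic question in \cite[Example 4.7]{CG}.

\section{Standard monomials on level subschemes}
Assume henceforth that $\Le(h)\ne\emptyset$, and write $\Gamma_h$ for $\Gamma_{\Le(h)}$. A \emph{column} is a list $B=(b_1<\dots<b_t)$ in $\{0,\dots,d\}$; columns form a lattice under termwise comparison. The corresponding maximal minor $p_B$ of $Z$ has leading monomial $z_B=\prod_jz_{j,b_j}$, and the $p_B$ generate the subring $K=\Gamma_G$ of $P$. They vanish where $\rank Z<t$, and $J_h$ is radical. Hence
\[ \Gamma_h=K/(J_h\cap K). \]

A \emph{tableau} of degree $m$ is a list of columns $T=(B_1\le\dots\le B_m)$. The products $p_T=\prod p_{B_s}$ form the standard monomial basis of $K$, and their leading monomials $z_T=\prod z_{B_s}$ are distinct. We call $T$ \emph{$h$-admissible} if the support of $z_T$ is in $\Delta_h$.

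\begin{Theorem}\label{basis}
The $p_T$ for $h$-admissible $T$ form a basis of $\Gamma_h$.
\end{Theorem}

The proof uses the Robinson--Schensted--Knuth correspondence (RSK), for which see \cite[Ch.~2--4]{Fu}. Its use for determinantal ideals goes back to Sturmfels \cite{St}. The idea of reading multiplicities of representations from a Gr\"obner basis in this way is developed in \cite{PSY}.

\begin{proof}
A nontrivial combination of these $p_T$ has leading monomial outside $\ini J_h$, so they are independent. It remains to bound $\dim(\Gamma_h)_m$ by their number.

First let $\operatorname{char}k=0$. The ideal $J_h$ is stable under $GL_t$, acting on the rows of $Z$, and $K=P^{SL_t}$. So $\dim(\Gamma_h)_m$ is the multiplicity of the Schur polynomial $s_{(m^t)}$ in the character of $P/J_h$. The monomials with support in $\Delta_h$ form a weight basis of this module.

Order the alphabet by $d\prec\dots\prec1\prec0$. To a monomial with support $F$ attach the word $W=W_1\cdots W_t$, where $W_j$ lists in weakly $\prec$-increasing order the subscripts $c$ of its factors $z_{j,c}$, with multiplicity. Given $i$, let $W^{(e)}$ be obtained from $W$ by keeping the letters in $[e,e+i]$ and subtracting $e$ from each. The block form of $C_i$ shows that $c_F(C_i)$ is the length of a longest strictly $\prec$-decreasing subword of
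\[ W^{(0)}W^{(1)}\cdots W^{(d-i)}. \]
Knuth equivalence preserves this length, and is compatible with concatenation and with restriction to an interval of the alphabet. Hence the condition $F\in\Delta_h$ depends only on the insertion tableau of $W$. Call the insertion tableau \emph{good} if the condition holds.

By RSK, the monomials with a given insertion tableau of shape $\lambda$ contribute exactly $s_\lambda$ to the character. So the required multiplicity is the number of good insertion tableaux of shape $(m^t)$. The word of $z_T$ is the row reading word of $T$ rotated through $180^\circ$. Rotation is therefore a bijection from the admissible $T$ of degree $m$ to these good tableaux.

Now let $k$ be arbitrary. The minors generating $J_h$ have leading coefficient $1$. Dividing by them over $\Z$ expresses each $p_T$ of degree $m$, modulo $J_h$, as an integral combination of monomials with support in $\Delta_h$. Over any field, $\dim(\Gamma_h)_m$ is the rank of the resulting integer matrix. This is at most its rank in characteristic zero.
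\end{proof}

\begin{Example}
Let $(t,d)=(2,3)$ and $h=(1,2,2,2)$, so that $\Le(h)$ is the Veronese surface of chords of the twisted cubic. The diagonals of length three in $C_2$ give the monomials $w_1w_4w_7$, $w_1w_4w_8$, $w_1w_5w_8$ and $w_2w_5w_8$. Of the $20$ tableaux of degree two, they exclude
\[ (01,03),\quad(01,13),\quad(01,23),\quad(02,23),\quad(03,23). \]
This leaves $15=h^0(\O_{\P^2}(4))$.
\end{Example}

Let $\Theta_h$ be the simplicial complex of $h$-admissible chains of distinct columns.

\begin{Lemma}\label{degen}
The ideal of $\Le(h)\subseteq\P(\wedge^tS_d)$ has $I_{\Theta_h}$ as an initial ideal.
\end{Lemma}
\begin{proof}
Regard the $p_B$ as variables. Compare monomials by their images under $p_B\mapsto z_B$, and break ties by the reverse lexicographic order for a linear extension of the lattice of columns. For incomparable $B,B'$, the monomial $p_{B\wedge B'}p_{B\vee B'}$ has the same image as $p_Bp_{B'}$ and is smaller. So $p_T$ is the least monomial with image $z_T$.

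If a polynomial has leading monomial $p_T$, its image in $P$ therefore has leading monomial $z_T$. For admissible $T$, this image is not in $J_h$. Thus the admissible $p_T$ lie outside the initial ideal, and by Theorem \ref{basis} no other monomials do.
\end{proof}

\begin{Lemma}\label{contract}
The complex $\Theta_h$ is contractible.
\end{Lemma}
\begin{proof}
For $0\le l\le d-t+1$, let $E_l=(l,\dots,l+t-1)$, and let $\Theta^l$ be the subcomplex induced on the columns $B\le E_l$. The last of these is $\Theta_h$, which is nonempty, while $\Theta^0$ has at most one vertex. It suffices to show, for $l\ge1$, that $\pi(B)=B\wedge E_{l-1}$ defines a retraction $\Theta^l\to\Theta^{l-1}$ homotopic to the identity.

Put $y_j=z_{j,l+j-1}$ and $y'_j=z_{j,l+j-2}$. Let $\tau$ be a nonempty face of $\Theta^l$, and $F$ the support of $z_\tau$. If $y_j\in F$, then $y_j,\dots,y_t\in F$. We claim that
\[ F^\sharp=F\cup\{y'_j:y_j\in F\}\quad\text{belongs to }\Delta_h. \]

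Take a diagonal of $C_i$ with entries in $F^\sharp$. Suppose its first entry outside $F$ is $y'_j$, in position $(et+j,b)$, and that $s$ entries follow. The largest variable in $F^\sharp$ is $y_t$, whose $w$-subscript exceeds that of $y'_j$ by $(t-j)N+t$. Hence $s\le t-j$. Replace the last $s+1$ positions by
\[ \begin{cases}((e+1)t+j+n,\ b+n)&\text{if }e<d-i,\\
(et+j+n,\ b+1+n)&\text{if }e=d-i,\end{cases}\qquad0\le n\le s. \]
These lie in $C_i$: in the first case $b+s\le i+1$ by the original diagonal, and in the second $e+b+s=l+j+s-1\le d$. Their entries are $y_j,\dots,y_{j+s}$. We obtain a diagonal of the same length with entries in $F$, which proves the claim.

The columns $B\le E_l$ for which $z_B$ is supported in $F^\sharp$ are closed under $\wedge$. Their order complex is thus a cone, and by the claim it lies in $\Theta^l$. It grows with $\tau$, and contains both $\tau$ and $\pi(\tau)$. So $\pi$ is simplicial, and it shares a contractible carrier with the identity. The two maps are homotopic by the carrier lemma \cite[Lemma 10.1]{Bj}.
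\end{proof}

\begin{Theorem}\label{pn}
Let $h$ be any sequence such that $\Le=\Le(h)$ is nonempty.
\begin{enumerate}
\item[(a)] $\Le$ is reduced and projectively normal, and $H^j(\O_\Le(m))=0$ for $j>0$ and $m\ge0$.
\item[(b)] If $h$ is level, then $\Gamma_h$ is a normal Cohen--Macaulay domain.
\end{enumerate}
\end{Theorem}
\begin{proof}
Conca and Varbaro \cite{CV} proved that passing from a homogeneous ideal to a squarefree initial ideal preserves the Hilbert function of each local cohomology module $H^j_\m$ of the quotient. By Lemma \ref{degen} and Hochster's formula \cite[Theorem 5.3.8]{BH},
\[ \sum_m\dim H^j_\m(\Gamma_h)_m\,\xi^m=
\sum_{\tau\in\Theta_h}\dim\widetilde H^{j-|\tau|-1}(\operatorname{link}\tau;k)
\Bigl(\frac{\xi^{-1}}{1-\xi^{-1}}\Bigr)^{|\tau|}. \]
The empty face contributes nothing, by Lemma \ref{contract}. Hence $H^j_\m(\Gamma_h)_m=0$ for all $j$ and all $m\ge0$. Together with Corollary \ref{affine}, this proves (a).

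The formula also shows that a nonzero $H^j_\m(\Gamma_h)$ has infinite length. If $h$ is level, then $\Le$ is integral and Cohen--Macaulay, so $H^j_\m(\Gamma_h)$ has finite length for $j<\dim\Gamma_h$. These modules therefore vanish, and $\Gamma_h$ is Cohen--Macaulay.

For normality we must check that $\Le$ is smooth along each stratum $\Le^\circ(g)$ of codimension one. By the numerical Lemma \ref{numerical}(b) below, $g$ differs from $h$ in a single degree $j$, and $\eps_{j\pm1}(g)=1$. Let $A=R/I\in\Le^\circ(g)$; then $I$ has one minimal generator $u$ of degree $j$ and one of degree $j+2$. By the proof of \cite[Theorem 2.1]{CG}, a vector $\omega\in\operatorname{Hom}(I_d,A_d)$ is tangent to $\Le(i,g_i)$ iff there is a (necessarily unique) linear map $\omega_i:I_i\to A_i$ with $\omega(ff')=\omega_i(f)f'$ for all $f'\in R_{d-i}$.

If $\omega$ is tangent to $\Le$, then $\omega_i$ exists for $i\ne j$, and $\omega_{j-1}$ determines $\omega_j$ on $R_1I_{j-1}$. The elements $a_n=\omega_{j+1}(x_nu)$ satisfy $x_2a_1=x_1a_2$, so they define a Koszul class in $\operatorname{Tor}^R_1(A,k)_{j+2}\simeq k$. If this class vanishes, then $a_n=x_na$ for some $a\in A_j$, and we may set $\omega_j(u)=a$. Hence the tangent space to $\Le$ has dimension at most $D(g)+1=D(h)$.
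\end{proof}

We shall also need unions of level subschemes.

\begin{Corollary}\label{mv}
Let $Y,Y'$ be nonempty unions of varieties $\Le(g)$ with $g$ level. With reduced structures throughout, there is an exact sequence
\[ 0\lra\Gamma_{Y\cup Y'}\lra\Gamma_Y\oplus\Gamma_{Y'}\lra\Gamma_{Y\cap Y'}\lra0. \]
\end{Corollary}
\begin{proof}
Let $\T_Y$ be the set of tableaux which are $g$-admissible for some level $g$ with $\Le(g)\subseteq Y$. Then $\T_{Y\cup Y'}=\T_Y\cup\T_{Y'}$, and, taking minima, $\T_{Y\cap Y'}=\T_Y\cap\T_{Y'}$. Their leading monomials show that the $p_T$ for $T\in\T_Y$ are independent in $\Gamma_Y$.

The displayed complex is exact except possibly in the middle, so
\[ \dim(\Gamma_{Y\cup Y'})_m\le\dim(\Gamma_Y)_m+\dim(\Gamma_{Y'})_m-\dim(\Gamma_{Y\cap Y'})_m. \]
If $Y'$ is irreducible, then $Y\cap Y'$ has no more components than $Y$. By Theorem \ref{basis} and induction on the number of components, $\T_Y$ therefore indexes a basis of $\Gamma_Y$ for every $Y$. So the inequality is always an equality.
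\end{proof}

\section{Arithmetically Cohen--Macaulay level subschemes}
For $1\le j\le d-1$, let $\delta_j$ be the $j$-th unit vector. Adding $\delta_j$ to a sequence adds $(-1,2,-1)$ to $(\eps_{j-1},\eps_j,\eps_{j+1})$.

\begin{Lemma}\label{numerical}
\begin{enumerate}
\item[(a)] $D(g+\delta_j)-D(g)=\eps_{j-1}(g)+\eps_{j+1}(g)-1$.
\item[(b)] If $g\le g'$ are level and $D(g')=D(g)+1$, then $g'=g+\delta_j$ for some $j$ with $\eps_{j-1}(g)=\eps_{j+1}(g)=1$.
\end{enumerate}
\end{Lemma}
\begin{proof}
For any two sequences with difference $\eta=g'-g$, summation by parts gives
\begin{align*}
D(g')-D(g)&=\sum_j\eta_j\bigl(\eps_{j-1}(g')+\eps_{j+1}(g)\bigr)\\
&=\sum_j\eta_j\bigl(\eps_{j-1}(g)+\eps_{j+1}(g')\bigr).
\end{align*}
This proves (a). In (b) all the products are nonnegative. If $[a,b]$ is a maximal interval in the support of $\eta$, then $\eps_{b+1}(g)\ge\eta_b$ and $\eps_{a-1}(g)\ge\eta_a$, since $g'$ is level. So there is just one such interval, these four numbers equal $1$, and all other products vanish. In particular $\eps_j(g)=\eps_j(g')=0$ for $a<j\le b$. Then $\eta$ is linear on $[a,b+1]$, whence $1=\eta_a=b+1-a$.
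\end{proof}

Let $\Mx$ be the set of maximal level sequences $g\le h$, and $\bar h$ their termwise maximum. Thus $\bar h$ arises from $h$ by lowering each bound to the largest value actually attained, and $\Le(\bar h)=\Le(h)$.

\begin{Theorem}\label{acm}
For any sequence $h$ with $\Le(h)\ne\emptyset$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\Le(h)$ is ACM.
\item[(ii)] $\Le(h)$ is a Cohen--Macaulay scheme.
\item[(iii)] $\Le(h)$ is equidimensional and connected in codimension one.
\item[(iv)] The negative terms of $(\eps_0(\bar h),\dots,\eps_d(\bar h))$, if any, all lie in pairwise disjoint strings of consecutive terms of the form
\[ (0,*,-1,*,0)\quad\text{or}\quad(0,*,-1,*,-1,*,-1,*,0), \]
where each star stands for some integer $\ge2$.
\end{enumerate}
\end{Theorem}

We begin by examining condition (iii), which we assume for the moment. Then a level $g\le h$ has $D(g)\le\dim\Le(h)$, with equality iff $g\in\Mx$.

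Suppose that $g,g'\in\Mx$ give components meeting in codimension one. By Lemma \ref{numerical}(b), $g=x+\delta_j$ and $g'=x+\delta_{j'}$, where $x=g\wedge g'$ and $\eps_{j\pm1}(x)=\eps_{j'\pm1}(x)=1$. By maximality $x+\delta_j+\delta_{j'}$ is not level, so $\{j,j'\}=\{c-1,c+1\}$ for some $c$. Thus $\eps(g)$ and $\eps(g')$ differ only on $[c-2,c+2]$, where they are, in some order,
\begin{equation}\label{move}
(0,\,a+2,\,0,\,b,\,1)\quad\text{and}\quad(1,\,a,\,0,\,b+2,\,0),\qquad a,b\ge0.
\end{equation}
We call a passage of the form \eqref{move} between members of $\Mx$, in either direction, a \emph{move}. The interval $[c-2,c+2]$ is its \emph{window}. The end of the window at which $\eps=1$ before the move is its \emph{marker}. By (iii), any two members of $\Mx$ are joined by a chain of moves.

A change of the form \eqref{move} preserves $D$. Hence, if two moves from $g$ have disjoint windows, each remains a move after the other is made.

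\begin{Lemma}\label{windows}
Assume (iii). The windows of two different moves from $g\in\Mx$ are either disjoint, or meet only in a common marker.
\end{Lemma}
\begin{proof}
The rules we use are invariant under translation and reflection of subscripts. So we may suppose that the first move adds $\mu=\delta_1-\delta_{-1}$, and that $\eps(g)=(0,a+2,0,b,1)$ on $[-2,2]$. Let the second add $\mu'$ and have centre $c$, with $0<|c|\le4$. In a window, $\eps$ is $0$ at the centre and at most $1$ at the ends. This excludes $c=-3,-1,1,2$. If $c=4$, the windows meet in a common marker. We rule out the other three values.

If $c=-2$, then $\eps_{-4}(g)=1$ and $\mu'=\delta_{-3}-\delta_{-1}$. Now $g+\mu+\delta_{-3}$ is level and $\le h$, contradicting the maximality of $g+\mu$.

If $c=3$, then $b=1$ and $\mu'=\delta_2-\delta_4$. The sequence $g+\mu-\delta_4$ is level, has $(\eps_1,\eps_3)=(3,1)$, and has dimension $D(g)-1$. By Lemma \ref{numerical}(a), adding $\delta_2$ gives a level sequence $\le h$ of dimension $D(g)+2$, which is impossible.

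If $c=-4$, then $\mu'=\delta_{-5}-\delta_{-3}$. Put $y=g+\mu+\mu'\le h$. On $[-6,2]$ we have
\begin{align*}
\eps(g)&=(1,\ b',\ 0,\ a'+2,\ 0,\ a+2,\ 0,\ b,\ 1),\\
\eps(y)&=(0,\ b'+2,\ 0,\ a',\ 2,\ a,\ 0,\ b+2,\ 0).
\end{align*}
So $y$ is level, and Lemma \ref{numerical}(a) gives $D(y)=D(g)-1$. By equidimensionality and Lemma \ref{numerical}(b), we have $y+\delta_j\in\Mx$ for some $j$ with $\eps_{j\pm1}(y)=1$. The zeros of $\eps(y)$ exclude $j=-5,-3,-1,1$, so $g_j=y_j<h_j$. Moreover $\eps(g)\ge1$ wherever $\eps(y)=1$. Hence $g+\delta_j$ is level and $\le h$, contradicting the maximality of $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{acm}]
Clearly (i) implies (ii). Since $\Le(h)$ is connected, (ii) implies (iii) by Hartshorne's connectedness theorem \cite{Ha}.

\smallskip
Assume (iii). A \emph{track} for a level sequence $x$ is an interval $[n,n+4l]$, with $l\ge1$, such that $\eps(x)=1$ at $n,n+2,\dots,n+4l$. For $0\le q\le l$, its $q$-th \emph{state} is obtained by adding $\delta_j$ to $x$ for all $j$ in
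\[ \{n+1,n+5,\dots,n+4q-3\}\cup\{n+4q+3,n+4q+7,\dots,n+4l-1\}. \]
In this state $\eps$ vanishes at $n,n+2,\dots,n+4l$, except for a $1$ at $n+4q$, which we call the marker of the track. States $q$ and $q+1$ are related as in \eqref{move}, with window $[n+4q,n+4q+4]$.

Consider an $x$ with a collection of pairwise disjoint tracks, such that every choice of states gives a member of $\Mx$. An example is any $x\in\Mx$ with no tracks. Choose one for which the resulting family $\mathcal F\subseteq\Mx$ is as large as possible. We claim that $\mathcal F=\Mx$.

If not, some move $\mu$, with window $W$, leads from a $g\in\mathcal F$ out of $\mathcal F$. Take a track whose marker in $g$ is not that of $\mu$. By Lemma \ref{windows}, $W$ misses the window of each move from $g$ along this track. After such a move $\mu$ is still available, and the new marker of the track lies outside $W$. Repeating this, we see that $W$ misses all such tracks, and that $\mu$ is available whatever their states.

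If this accounts for all the tracks, adjoin $W$ as a new one. Otherwise one track shares its marker with $\mu$. Since $\mu$ is not a move along that track, the marker is at one end and $W$ extends outwards from it; we then lengthen the track by $W$. In either case, subtract from $x$ the $\delta_j$ which $\mu$ subtracts. This makes $\eps(x)$ of the form $(1,a,1,b,1)$ on $W$, and produces a strictly larger family. The claim follows.

Hence $\bar h=x+\sum\delta_j$, summed over the positions $n+1,n+3,\dots,n+4l-1$ of all the tracks. Suppose some track has $l\ge3$. Then $x+\delta_{n+3}+\delta_{n+9}$ is level and $\le h$. But $n+3$ occurs only in state $0$, and $n+9$ only in states $q\ge3$. So this sequence lies below no member of $\Mx$, which is absurd. Thus $l\le2$ for every track, and the tracks are the strings required in (iv).

\smallskip
Finally assume (iv). Put $x=\bar h-\sum\delta_j$, summed over the starred positions. Then $x$ is level, and $\eps(x)=1$ at the unstarred positions of the strings. Let $\Sigma$ be the complex of those sets $X$ of starred positions which do not contain two successive stars of one string. For $X\in\Sigma$, the sequence $x_X=x+\sum_{j\in X}\delta_j$ is level, and $D(x_X)=D(x)+|X|$ by Lemma \ref{numerical}(a).

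A level $g\le\bar h$ cannot agree with $\bar h$ at successive stars $j,j+2$, since then $\eps_{j+1}(g)\le-1$. Therefore
\[ \Le(h)=\bigcup_{X\in\Sigma}\Le(x_X),\qquad
\Le(x_X)\cap\Le(x_{X'})=\Le(x_{X\cap X'}). \]
Numbering the stars in a string consecutively, we see that $\Sigma$ is a join of complexes with facets $\{1\},\{2\}$ or $\{1,3\},\{1,4\},\{2,4\}$. So it is pure and shellable.

We show that the union over any pure shellable subcomplex is ACM, by induction on its dimension and then on its number of facets. For one facet this is Theorem \ref{pn}(b). In general, the last facet of a shelling meets the earlier ones in a pure shellable complex of dimension one less. In the sequence of Corollary \ref{mv}, the middle term is then Cohen--Macaulay, and so is the last, with dimension one less. Hence the first term is Cohen--Macaulay. This proves (i).
\end{proof}

\begin{Example}
Let $(t,d)=(4,23)$ and
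\[ h=(1,2,\dots,16,17,\,16,\,16,\,14,\,13,\,10,\,8,\,4). \]
Then $h=\bar h$, and $\eps(h)$ consists of zeros followed by $(0,2,-1,2,-1,2,-1,2,0)$. So $\Le(h)$ is ACM, with three components of codimension $28$.
\end{Example}

\section{A single rank condition}
We return to the schemes $\Le(i,r)$. Put
\[ \alpha=i+1-r,\qquad\beta=t(d-i+1)-r, \]
so that the codimension in C1 is $\alpha\beta$. If $\alpha\le0$ or $\beta\le0$, then $\Le(i,r)=G$. Otherwise it is empty for $r<t$. We exclude these cases, and define
\[ s_-=\max(0,t-\beta),\qquad
s_+=\min\Bigl(\alpha-1,\Bigl\lfloor\frac{r-t}{d-i}\Bigr\rfloor\Bigr). \]

\begin{Theorem}\label{single}
Let $\alpha,\beta\ge1$ and $r\ge t$. Then $\Le=\Le(i,r)$ is reduced and projectively normal.
\begin{enumerate}
\item[(a)] If $s_-\ge s_+$, then $\Le$ is irreducible and ACM.
\item[(b)] If $s_-<s_+$, then $\Le$ has $s_+-s_-+1$ components, and
\[ \depth\Gamma_\Le=\dim G-\alpha\beta+1+\min_{s_-\le s<s_+}(\alpha-s-2)(\beta-t+s). \]
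\item[(c)] $\Le$ is ACM iff it is irreducible or satisfies C1. Explicitly, it fails to be ACM iff
\[ \alpha\ge2,\quad\beta\ge2,\quad i\le d-2,\quad r\ge t+d-i,\quad\text{and}\quad\alpha+\beta\ge t+3. \]
\end{enumerate}
\end{Theorem}
\begin{proof}
The first assertion is a case of Theorem \ref{pn}. For integers $0\le s\le(r-t)/(d-i)$, put
\[ g^s_j=\min\{\,j+1,\ r-s(j-i),\ t(d+1-j)\,\}. \]
Here $s<t$, and $g^s$ is a level sequence with $g^s_i=r$. By concavity, any level $g$ with $g_i\le r$ lies below $g^s$ for $s=g_i-g_{i+1}$, and this $s$ is in the stated range. So $\Le=\bigcup_s\Le(g^s)$.

From the formula, $g^s\le g^{s+1}$ if $s+1\le t-\beta$, and $g^s\ge g^{s+1}$ if $s\ge\alpha-1$. Hence $s_-\ge s_+$ implies $\Le=\Le(g^{s_+})$, which proves (a). If $s_-<s_+$, only the $g^s$ with $s_-\le s\le s_+$ are needed. They satisfy $g^s_{i\mp1}=r\pm s$, so they are incomparable and give the components.

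For any level $g$, summing second differences gives
\[ j+1-g_j=\sum_{l<j}(j-l)\eps_l,\qquad t(d+1-j)-g_j=\sum_{l>j}(l-j)\eps_l. \]
Substituting the second identity in $D(g)$ and using the first for $j=d$, we get
\[ \dim G-D(g)=\sum_{j<l}(l-j-1)\,\eps_j\eps_l. \]
For $g=g^s$ we have $\eps_i=0$, and on each side of $i$ the nonzero $\eps_j$ occupy at most two adjacent places. Their sums are $s+1$ on the left and $t-s$ on the right. The corresponding sums of $|j-i|\,\eps_j$ are $\alpha$ and $\beta$. For $x^s=g^s\wedge g^{s+1}$ the description is the same, except that $\eps_i=1$ and the sum on the right is $t-s-1$.

For $s_-\le s<s_+$, write $a=\alpha-s-1\ge1$ and $b=\beta-t+s+1\ge1$. Then $\Le(g^s)$, $\Le(g^{s+1})$ and $\Le(x^s)$ have respective codimensions
\begin{equation}\label{codims}
\alpha\beta-a(b-1),\qquad\alpha\beta-(a-1)b,\qquad\alpha\beta+1-(a-1)(b-1).
\end{equation}

Since $g^{s'}\wedge g^{s+1}\le g^s$ for $s'\le s$, repeated use of Corollary \ref{mv} gives an exact sequence
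\[ 0\lra\Gamma_\Le\lra\bigoplus_{s=s_-}^{s_+}\Gamma_{g^s}\lra\bigoplus_{s=s_-}^{s_+-1}\Gamma_{x^s}\lra0. \]
All the summands are Cohen--Macaulay. If $e=\min_s\dim\Gamma_{x^s}$, those in the middle have dimension greater than $e$. Hence $H^j_\m(\Gamma_\Le)$ is zero for $j\le e$ and nonzero for $j=e+1$. With \eqref{codims}, this proves (b).

By \eqref{codims}, $\Le(x^s)$ has codimension $b$ in $\Le(g^s)$ and $a$ in $\Le(g^{s+1})$. So a reducible $\Le$ is ACM iff $a=b=1$ for every $s$, that is, iff $\alpha+\beta=t+2$. By \eqref{codims} again, this is equivalent to C1.

It remains to make the condition $s_-<s_+$ explicit. As $r-t=t(d-i)-\beta$, it amounts to the four inequalities
\[ \alpha\ge2,\quad\alpha+\beta\ge t+2,\quad r-t\ge d-i,\quad(\beta-1)(d-i-1)\ge1. \]
This proves (c).
\end{proof}

\begin{Example}
We list the data as $(t,d,i,r)$.
\begin{itemize}
\item For $(2,7,5,4)$, condition C2 is an equality, so \cite[Theorem 4.4]{CG} gives only projective normality. Here $\alpha+\beta=t+2$, and the scheme is ACM.
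\item For $(2,5,3,2)$, both C1 and C2 fail. The scheme is irreducible, hence ACM.
\item For $(3,14,11,9)$, the components have dimensions $27,28,27$, as found in \cite[Example 4.9]{CG}. The scheme is projectively normal, and its coordinate ring has dimension $29$ and depth $28$.
\item For $(2,10,7,5)$, there are two components, both of dimension $11$. The coordinate ring has dimension $12$ and depth $11$. So equidimensionality alone does not suffice in Theorem \ref{acm}.
\end{itemize}
\end{Example}

\end{document}
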